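\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Gam{\Gamma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Tiling by translates of a function: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolountzakis and Lev constructed tilings of $\R$ by translates of a
function whose translation set has unbounded density, and non-periodic
tilings by functions with sparse support. We give short, self-contained
proofs of both results. The first follows from two telescoping sums,
which subdivide any tiling by a Schwartz function into a tiling of
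unbounded density. In the second, the theory of crystalline measures is
replaced by the Fourier series of the sawtooth function. We also give
direct proofs of the three other new theorems of their paper.
\end{abstract}

\maketitle

\section{Introduction}

Given $f\in L^1(\R)$, a locally finite set $\Lam\subset\R$ and a scalar
$w$, one calls $f+\Lam$ a \emph{tiling at level $w$} if
\[
\sum_{\lam\in\Lam} f(x-\lam)=w\quad\text{a.e.,}
\]
with absolute convergence a.e. The set $\Lam$ has \emph{bounded density}
if $\#(\Lam\cap[x,x+1))$ is a bounded function of $x$. It has
\emph{tempered growth} if $\#(\Lam\cap(-r,r))$ is bounded by a polynomial
in $r$.

Kolountzakis and Lev \cite{KL21} state five new theorems on such tilings
in their introduction, without singling out one of them. We regard the
two existence theorems, Theorems \ref{thmU} and \ref{thmS} below, as the
main results, and we prove the other three as well. No result from the
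literature on tilings or on crystalline measures is assumed. In this
section we state the theorems and compare our arguments with the earlier
ones.

\subsection{Tilings of unbounded density}

\begin{thm}[{\cite[Theorem 1.9]{KL21}}]
\label{thmU}
Some set $\Lam\subset\R$ of tempered growth and unbounded density admits,
for every scalar $w$, a tiling $f+\Lam$ at level $w$ with $f$ a nonzero
Schwartz function.
\end{thm}

The original proof solves a nonlinear equation in a sequence space by
Kargaev's method \cite{Kar82}. We will instead start from an arbitrary
tiling and subdivide its tiles.

\begin{thm}
\label{thmD}
Let $g+\Gam$ be a tiling at level $w$, where $g$ is a nonzero Schwartz
function and $\Gam$ is a nonempty set of tempered growth. Let $a,b>0$
satisfy
\begin{equation}
\label{eqGen}
ja+kb\notin\Gam-\Gam,\qquad (j,k)\in\Z^2\setminus\{(0,0)\},
\end{equation}
and put
\begin{gather}
\label{eqF}
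f(x)=g(x)-g(x-a)-g(x-b)+g(x-a-b),\\
\label{eqL}
\Lam=\{\gamma+ja+kb:\ \gamma\in\Gam,\ j,k\in\Z,\
\text{$\gamma,j,k$ are all $\geq0$ or all $<0$}\}.
\end{gather}
Then $f$ is nonzero, $\Lam$ has tempered growth and unbounded density,
and $f+\Lam$ is a tiling at level $w$.
\end{thm}

Condition \eqref{eqGen} excludes only countably many lines in the
$(a,b)$-plane. Theorem~\ref{thmU} follows from the case $\Gam=\Z$.

The closest earlier work is that of Tselishchev \cite{Tse26}, who proved
Theorem~\ref{thmU} with a compactly supported $f$. Theorem~\ref{thmD} was
suggested by his example, which is, up to a translation, the case
$\Gam=\Z$, $a=\sqrt2$, $b=\sqrt3$. His proof computes the Fourier
transform of the counting measure of $\Lam$ by contour integration and a
Diophantine estimate. He also remarks, without giving the details, that
the tiling can be verified directly. So neither that example nor the idea
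of avoiding Fourier analysis is ours. What we add is the subdivision
argument. It rests on an identity for a single tile, needs no computation
of the level, and applies to every initial tiling as above.

The set in \cite{KL21} has the further property of lying close to the
integers, while Tselishchev's set is dense modulo one. We recover this
property too, by a separate construction with no fixed point argument.

\begin{thm}[{\cite[Section 5]{KL21}}]
\label{thmN}
Let $0<\eps<\frac16$. The set $\Lam$ in Theorem~\ref{thmU} can be chosen
to consist of exactly $n^2+1$ points from each interval
$(n-\eps,n+\eps)$, $n\in\Z$.
\end{thm}

\subsection{Non-periodic tilings}

If a nonzero function of compact support tiles with a set of bounded
density, then this set is a finite disjoint union of arithmetic
progressions $a\Z+b$, $a>0$, see \cite{LM91}, \cite{KL96}. This fails for
unbounded supports \cite{KL16}, and even for very sparse ones.

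\begin{thm}[{\cite[Theorem 1.8]{KL21}}]
\label{thmS}
There is a set $\Lam\subset\R$ of bounded density, not a finite union of
arithmetic progressions, for which the following holds. Whenever
$\Om\subset\R$ contains arbitrarily long intervals and $w$ is a scalar,
some nonzero $f\in L^1(\R)$ with $\supp(f)\subset\Om$ tiles with $\Lam$
at level $w$.
\end{thm}

The proof in \cite{KL21} has three parts: the crystalline measures of
Kurasov and Sarnak \cite{KS20}, a Fourier analytic criterion for tiling
by $L^1$ functions, and an interpolation theorem. The first part can be
taken instead from Meyer \cite{Mey23}, or from Olevskii and Ulanovskii
\cite{OU20}, who apply the residue theorem to the zeros of
$\sin\pi z+\delta\sin z$.

We use a set of the latter kind, but replace the first two parts by one
real-variable identity for its counting function, formula \eqref{eqB}
below. Complex zeros, contour integrals and products of distributions
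then play no role. The third part is not new: we follow the argument of
\cite{KL21}, and give it in full.

\subsection{Zero integral and tiling at level zero}

The remaining three theorems are necessary conditions for tiling.

\begin{thm}[{\cite[Theorems 1.2 and 1.10]{KL21}}]
\label{thmZ}
Let $f+\Lam$ be a tiling at level $w$. Then $\int f=0$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $w=0$, and $\Lam$ is nonempty and of bounded density;
\item[(ii)] $f$ is a Schwartz function, and $\Lam$ has tempered growth
and unbounded density.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{KL21}}]
\label{thmR}
If a nonzero $f\in L^1(\R)$ tiles at level zero with a nonempty set
$\Lam$ of bounded density, then $\Lam$ is relatively dense, that is, it
meets every sufficiently long interval.
\end{thm}

In \cite{KL21}, case (i) is derived from Wiener's tauberian theorem, or
alternatively from a theorem of Ruzsa and Sz\'ekely \cite{RS83}.
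Theorem~\ref{thmR} is derived from Wiener's theorem, a compactness
argument and the uniqueness theorem for $H^1$. We need none of these. We
use the familiar fact that convolution with $f$ acts on a slowly varying
function almost as multiplication by $\int f$. The same fact underlies
the usual proof of Wiener's theorem, see \cite[Chapter 9]{Rud91}.

\subsection{Organization of the paper}

Section~\ref{secU} contains the proofs of Theorems \ref{thmU} and
\ref{thmD}, and Section~\ref{secS} that of Theorem~\ref{thmS}. Each of
these two sections can be read on its own. Theorem~\ref{thmN} is proved in
Section~\ref{secN}, and Theorems \ref{thmZ} and \ref{thmR} in
Section~\ref{secZ}. We end with a question in Section~\ref{secO}.

We write $\ft f(t)=\int f(x)e^{-2\pi itx}dx$ and
$\delta_\Lam=\sum_{\lam\in\Lam}\delta_\lam$. The \emph{spectrum} of a
function is the closed support of its distributional Fourier transform.

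\section{Tilings of unbounded density}
\label{secU}

In this section we write each tile as a sum of translates of $f$. The sum
runs to the right for tiles placed at $\gamma\geq0$, and to the left for
the others.

\subsection{Proof of Theorem \ref{thmD}}

Let $\Delta_ah(x)=h(x)-h(x-a)$. For a Schwartz function $h$, telescoping
gives
\[
\sum_{j\geq0}\Delta_ah(x-ja)=h(x),\qquad
\sum_{j<0}\Delta_ah(x-ja)=-h(x).
\]
Apply this twice to $f=\Delta_a\Delta_bg$. The two minus signs cancel, so
\begin{equation}
\label{eqSub}
\sum_{j,k\geq0}f(x-ja-kb)\;=\;g(x)\;=\;\sum_{j,k<0}f(x-ja-kb).
\end{equation}
In particular $f$ is nonzero.

By \eqref{eqGen}, different triples $(\gamma,j,k)$ in \eqref{eqL} give
different points. If such a point lies in $(-r,r)$, then so do $\gamma$,
$ja$ and $kb$, hence $\Lam$ has tempered growth. A single $\gamma$ already
contributes on the order of $r^2$ points to $(-r,r)$, whereas bounded
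density would allow only $O(r)$.

The series $\sum_{\lam\in\Lam} f(x-\lam)$ converges absolutely by tempered
growth. Group its terms according to $\gamma$. By \eqref{eqSub} each group
sums to $g(x-\gamma)$, so the total is $w$. \qed

\subsection{Proof of Theorem \ref{thmU}}

Take $\Gam=\Z$, $a=\sqrt2$, $b=\sqrt3$. Then \eqref{eqGen} holds, and the
set \eqref{eqL} does not depend on $w$. Given $w$, let $\varphi$ be a
nonzero smooth function supported on $[0,1]$ with $\int\varphi=w$. The
function $g(x)=\int_{x-1}^x\varphi$ is smooth, nonzero and compactly
supported, and $\sum_{n\in\Z}g(x-n)=w$. Now apply Theorem~\ref{thmD}.
\qed

\section{Non-periodic tilings with sparse support}
\label{secS}

In this section we prove Theorem~\ref{thmS} for the set
$\{x\in\R:2\sin\pi x=\sin x\}$.

\subsection{Crossings of a sine wave}

For a real function $Q\in C^1(\R)$ define
\[
\Lam(Q)=\{x\in\R:\ \sin\pi x=Q(x)\}.
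\]
For band-limited $Q$, these sets and the spectra of their counting
functions have been studied in signal processing, see Bar-David
\cite{Bar74} and Logan \cite{Log84}. We claim no novelty for the spectral
gap that the next lemma yields in that case.

\begin{lem}
\label{lemC}
Suppose that $|Q|\leq\frac12$ and $|Q'|\leq1$. Then $\Lam(Q)$ consists of
exactly one point from each interval $[n-\frac16,n+\frac16]$, $n\in\Z$.
If $f\in L^1(\R)$ satisfies
\begin{equation}
\label{eqC}
f*\big(e^{\pi ikx}Q(x)^j\big)=0
\quad\text{for all integers $k\neq0$ and $0\leq j\leq|k|$,}
\end{equation}
then $f+\Lam(Q)$ is a tiling at level $\int f$.
\end{lem}

\begin{proof}
Write $\Lam=\Lam(Q)$ and $Q=\cos\pi\alpha$, where
$\frac13\leq\alpha\leq\frac23$. Then
$|\alpha'|\leq2/(\pi\sqrt3)<\frac12$, so the two functions
\[
p_\pm(x)=\tfrac12\big(x-\tfrac12\pm\alpha(x)\big)
\]
are increasing bijections of $\R$. Since $\sin\pi x=\cos\pi(x-\frac12)$,
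we have $x\in\Lam$ exactly when $p_+(x)$ or $p_-(x)$ is an integer. The
solution of $p_+(x)=m$ is within $\frac16$ of $2m$, and that of
$p_-(x)=m$ is within $\frac16$ of $2m+1$. This proves the first
assertion. It also shows that $\delta_\Lam$ is the derivative of
$\lfloor p_+\rfloor+\lfloor p_-\rfloor$.

Recall the expansion
\[
\lfloor u\rfloor=u-\frac12+\sum_{k\geq1}\frac{\sin2\pi ku}{\pi k},
\qquad u\notin\Z,
\]
in which the series has uniformly bounded partial sums. Add its values at
$u=p_+(x)$ and $u=p_-(x)$, and use $\cos\pi k\alpha=T_k(Q)$, where $T_k$
is the Chebyshev polynomial of degree $k$. For $x\notin\Lam$ we get
$\lfloor p_+(x)\rfloor+\lfloor p_-(x)\rfloor=x-\frac32+B(x)$, where
\begin{equation}
\label{eqB}
B(x)=\sum_{k\geq1}\frac{2}{\pi k}\,
\sin\big(\pi k(x-\tfrac12)\big)\,T_k(Q(x)).
\end{equation}
Thus $\delta_\Lam=1+B'$. By \eqref{eqC}, convolution with $f$ annihilates
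each term in \eqref{eqB}, so $f*B=0$ by dominated convergence.

Since $\Lam$ has bounded density, $\sum|f(x-\lam)|$ is locally
integrable. For every smooth $\psi$ of compact support, Fubini's theorem
gives
\[
\textstyle
\psi*(f*\delta_\Lam)=f*\big(\int\psi+\psi'*B\big)=\int\psi\cdot\int f.
\]
Hence $f*\delta_\Lam=\int f$ a.e.
\end{proof}

\subsection{Interpolation}

The next lemma is the case we need of \cite[Theorem 4.3]{KL21}. The
method of proof comes from that paper, which credits it to work of
Olevskii and Ulanovskii.

\begin{lem}
\label{lemI}
Let $s_1,s_2,\dots$ be distinct real numbers with
$\sum(1+|s_m|)^{-3}<\infty$, and let $\Om$ contain arbitrarily long
intervals. For every $\{c_m\}\in\ell^1$ there is $f\in L^1(\R)$ with
$\supp(f)\subset\Om$ and $\ft f(s_m)=c_m$ for all $m$.
\end{lem}

\begin{proof}
Fix a smooth $\varphi\geq0$ supported on $[0,1]$ with $\int\varphi=1$.
Since $|\ft\varphi(t)|\leq C|t|^{-3}$, for each $m$ there is $r_m>0$ with
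$\sum_{l\neq m}|\ft\varphi(r_m(s_l-s_m))|\leq\frac12$. Choose intervals
$I_m=[\tau_m,\tau_m+r_m]\subset\Om$ at mutual distances at least one, and
let
\[
u_m(x)=r_m^{-1}\varphi\big((x-\tau_m)/r_m\big)\,e^{2\pi is_mx}.
\]
Then $\|u_m\|_1=\ft u_m(s_m)=1$ and
$\sum_{l\neq m}|\ft u_m(s_l)|\leq\frac12$. So the operator
$\{b_m\}\mapsto\{\sum_mb_m\ft u_m(s_l)\}_l$ on $\ell^1$ is within
$\frac12$ of the identity, and is invertible. If $\{b_m\}$ is the preimage
of $\{c_m\}$, then $f=\sum b_mu_m$ has the required Fourier values. It is
supported on the closed set $\bigcup I_m\subset\Om$.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}

Let $Q(x)=\frac12\sin x$ and $\Lam=\Lam(Q)$. This set has bounded density
by Lemma~\ref{lemC}. As in \cite{OU20}, it contains no progression
$a\Z+b$. Indeed, $\Lam$ is not dense modulo one, so $a$ would be rational.
Passing to a subprogression, we could take $a$ to be an even integer. Then
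$\sin(an+b)=2\sin\pi b$ for all $n$, which is impossible because $a\Z+b$
is dense modulo $2\pi$.

Each function $e^{\pi ikx}Q(x)^j$ in \eqref{eqC} is a finite linear
combination of exponentials $e^{2\pi isx}$ with $s$ in
\[
S=\Big\{\frac k2+\frac{l}{2\pi}:\ k,l\in\Z,\ k\neq0,\ |l|\leq|k|\Big\}.
\]
Each $k$ contributes $2|k|+1$ points, all of modulus at least $|k|/4$.
Hence $S$ avoids $(-\frac14,\frac14)$ and $\sum_{s\in S}|s|^{-3}<\infty$.
Lemma~\ref{lemI} provides $f\in L^1(\R)$ supported in $\Om$ such that
\[
\ft f=0\ \text{on $S$},\qquad \ft f(0)=w,\qquad \ft f(\tfrac18)=1.
\]
This $f$ is nonzero and satisfies \eqref{eqC}. By Lemma~\ref{lemC} it
tiles with $\Lam$ at level $w$. \qed

\section{Translation sets close to the integers}
\label{secN}

In this section we prove Theorem~\ref{thmN}. The measure
$\sum(n^2+1)\delta_n$ is the sum of the counting measures of the sets
$\{n\in\Z:n^2\geq m\}$, $m=0,1,2,\dots$. We use Lemma~\ref{lemC} to move
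these sets off one another.

\subsection{The translation set}

Fix a Schwartz function $q>0$ with spectrum in $[-\frac14,\frac14]$. For
instance, convolve a Gaussian with $|\varphi|^2$, where $\varphi$ is a
nonzero Schwartz function with spectrum in $[-\frac18,\frac18]$. For each
integer $m\geq0$ put
\[
E_m=\{n\in\Z:n^2<m\},\qquad Q_m(x)=q(x)\prod_{n\in E_m}(x-n).
\]
For all small $t>0$, depending on $m$, we have $|tQ_m|<\sin\pi\eps$ and
$|tQ_m'|\leq1$. Then $\Lam(tQ_m)$ consists of one point from each interval
$(n-\eps,n+\eps)$, and for $n\in E_m$ this point is $n$ itself.

A point $x$ of $\Lam(tQ_m)\setminus E_m$ determines $t$, namely
$t=\sin(\pi x)/Q_m(x)$. So this set meets a given countable set for only
countably many $t$. We can therefore choose small $t_0,t_1,\dots$ in turn
so that the sets $\Lam_m=\Lam(t_mQ_m)\setminus E_m$ are pairwise disjoint.
Their union $\Lam$ has one point in $(n-\eps,n+\eps)$ for each $m$ with
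$0\leq m\leq n^2$, and no other points. In particular it has tempered
growth and unbounded density.

\subsection{Proof of Theorem \ref{thmN}}

Let $h$ be a nonzero Schwartz function with spectrum in
$(-\frac14,\frac14)$ and $\int h=w$. Then $f=\frac12h''$ is nonzero. For
$k\neq0$ and $0\leq j\leq|k|$, the spectrum of $e^{\pi ikx}Q_m(x)^j$ lies
within $|k|/4$ of $k/2$, so it misses that of $f$. Thus \eqref{eqC} holds
for $Q=t_mQ_m$, and also for $Q=0$.

By Lemma~\ref{lemC}, $f$ tiles at the same level with $\Lam(t_mQ_m)$ and
with $\Z$. Discarding the common points $E_m$, we obtain
\[
\sum_{\lam\in\Lam_m}f(x-\lam)=\sum_{n^2\geq m}f(x-n)\quad\text{a.e.}
\]
Sum over $m$, noting that all series converge absolutely:
\[
\sum_{\lam\in\Lam}f(x-\lam)=\sum_{n\in\Z}(n^2+1)f(x-n)
=\int(y^2+1)f(x-y)\,dy=\int h=w.
\]
The second equality is Poisson's summation formula for the Schwartz
function $y\mapsto(y^2+1)f(x-y)$, whose spectrum lies in
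$(-\frac14,\frac14)$. The third follows by integrating by parts twice.
\qed

\section{Zero integral and relative density}
\label{secZ}

In this section we prove the necessary conditions, by convolving the
tiling with a slowly varying function.

\subsection{Proof of Theorem \ref{thmZ}}

In both cases $\Lam$ is nonempty and of tempered growth. Fix $N\geq2$ with
$\sum(1+|\lam|)^{-N}<\infty$, and for $0<\eps<1$ let
\[
K(x)=(1+\eps|x|)^{-N},\qquad u=K*\delta_\Lam>0,\qquad
d_\eps(y)=(1+\eps|y|)^N-1.
\]
The ratio $K(x-y)/K(x)$ lies between $(1+\eps|y|)^{-N}$ and
$(1+\eps|y|)^{N}$, hence
\begin{equation}
\label{eqSlow}
|u(x)-u(x-y)|\leq u(x)\,d_\eps(y).
\end{equation}
The convolution $|f|*u$ is finite, in case (i) because $u$ is bounded, and
in case (ii) by \eqref{eqSlow}. So Fubini's theorem gives
$f*u=K*(f*\delta_\Lam)=w\int K$, that is,
\begin{equation}
\label{eqId}
u(x)\int f=w\int K+\int f(y)\big(u(x)-u(x-y)\big)\,dy.
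\end{equation}

In case (i) let $M=\sup u$. Then
$|u(x)-u(x-y)|\leq M\min\{1,d_\eps(y)\}$. Taking the supremum of the
modulus in \eqref{eqId} and dividing by $M$, we get
\[
\Big|\int f\Big|\leq\int|f|\min\{1,d_\eps\}.
\]
The right-hand side tends to zero with $\eps$.

In case (ii) suppose that $\int f\neq0$, and choose $\eps$ with
$\int|f|d_\eps\leq\frac12|\int f|$. Then \eqref{eqSlow} and \eqref{eqId}
give $u(x)\,|\int f|\leq2|w|\int K$, so $u$ is bounded. But
$u(x)\geq2^{-N}\#(\Lam\cap[x,x+1))$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thmR}}

Choose $c$ with $\ft f(c)\neq0$. For small $\eta>0$ we have
\begin{equation}
\label{eqEta}
\int|f(y)|\min\{2,2\pi\eta|y|\}\,dy<|\ft f(c)|.
\end{equation}
After rescaling the tiling we may assume that this holds with $\eta=1$.
For $n\geq1$ define
\[
\psi_n(t)=\Big(\frac{n!\,\sin\pi t}{\pi t(t+1)\cdots(t+n)}\Big)^2,
\qquad v(x)=\sum_{\lam\in\Lam}e^{-2\pi ic\lam}\,\psi_n(\lam-x).
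\]
The function $\psi_n$ is entire of exponential type $2\pi$ and is
$O(t^{-2})$ on $\R$. By the Paley--Wiener theorem its spectrum lies in
$[-1,1]$. Hence $v$ is bounded with spectrum in $[-1,1]$, and Bernstein's
inequality gives $|v'|\leq2\pi M$, where $M=\sup|v|$.

Put $F(y)=f(y)e^{-2\pi icy}$. The tiling condition says that
$\sum e^{-2\pi ic\lam}F(x-\lam)=0$ a.e., so $F*v=0$. Therefore
\[
|\ft f(c)\,v(x)|=\Big|\int F(y)\big(v(x)-v(x-y)\big)\,dy\Big|
\leq M\int|f(y)|\min\{2,2\pi|y|\}\,dy.
\]
By \eqref{eqEta} this forces $M=0$. Taking the real part of
$e^{2\pi ic\lam_0}v(\lam_0)$, we obtain
\begin{equation}
\label{eqPeak}
\sum_{t\in\Lam-\lam_0}\psi_n(t)\cos2\pi ct=0,\qquad\lam_0\in\Lam.
\end{equation}

Fix $\sigma>0$ such that $\cos2\pi ct\geq0$ on $[0,\sigma]$. We have
$\psi_n\geq0$, $\psi_n(0)=1$, and
\[
\psi_n(-n-t)=\psi_n(t)\leq\rho_nt^{-2}\quad(t\geq\sigma),
\qquad\text{where }\ \rho_n=\prod_{j=1}^n(1+\sigma/j)^{-2}\to0.
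\]
Suppose that $\lam_0\in\Lam$ and that $\Lam$ misses
$(\lam_0-n-\sigma,\lam_0)$. The terms of \eqref{eqPeak} with
$0\leq t<\sigma$ add up to at least one. All other terms have
$t\geq\sigma$ or $t\leq-n-\sigma$. Their sum has modulus at most
$C\rho_n$, where $C$ depends only on $\sigma$ and on the density bound for
$\Lam$. This is impossible once $C\rho_n<1$.

So every point of $\Lam$ has another one within a fixed distance to its
left. Applying this to $f(-x)$ and $-\Lam$ gives the same on the right. As
$\Lam$ is nonempty and locally finite, it is relatively dense. \qed

\section{An open problem}
\label{secO}

The proof of Theorem~\ref{thmU} gives a compactly supported tile, and that
of Theorem~\ref{thmN} gives a translation set close to the integers. We do
not know whether both can be achieved at once. Given a small $\eps>0$, can
a nonzero, compactly supported $f\in L^1(\R)$ tile with a set
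$\Lam\subset\Z+(-\eps,\eps)$ of tempered growth and unbounded density?

\end{document}
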